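\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HIIIA}{H_{\mathrm{III}}^{A}}

\title[Independence Preservation and Abelian Relations]
{Independence Preservation and Abelian Relations:\\ A Proof by Integration along Parabolas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short, self-contained proof of Gyotoku's theorem that identifies the logarithmic density ratios of the product measures preserved by a real-analytic planar diffeomorphism with the Abelian relations of its $4$-web.

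The substance of the theorem is that a continuous Abelian relation is real-analytic.
The existing proof quotes this from Pirio, whose argument first establishes smoothness and then applies the analyticity theorem for elliptic systems.
Here the functional equation is integrated along parabolic arcs with fixed endpoints, which exhibits a primitive of each unknown function as a convergent power series.
The only tools are the implicit function theorem, substitution in an integral and polar coordinates.

The same computation removes the continuity assumption from the theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Several familiar probability laws are singled out by a map that sends a pair of independent random variables to another such pair.
The map $(x+y,x-y)$ does this for Gaussian laws \cite{Kac,Bernstein}, the map $(x+y,x/y)$ for gamma laws \cite{Lukacs}, and the Matsumoto--Yor map for generalized inverse Gaussian and gamma laws \cite{MY,LW2000}.
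Further examples come from quadrirational Yang--Baxter maps \cite{SU}.

Gyotoku \cite{Gyotoku} brought these results under one theorem.
To a real-analytic diffeomorphism $F(x,y)=(u,v)$ between products of intervals he attaches the web $\W_F=(x,y,u,v)$, assumed to be nonsingular.
Suppose that one quadruple of measures $(\mu^0_T)$, $T\in\{X,Y,U,V\}$, each equivalent to Lebesgue measure, has its independence preserved by $F$, and let $\mu_T=e^{\varphi_T}\mu^0_T$ with $\varphi_T$ continuous.
His main theorem \cite[Theorem~6]{Gyotoku}, which is Theorem~\ref{thm:main} below, says that the independence of $(\mu_T)$ is preserved exactly when
\[
(\varphi_X,\varphi_Y,-\varphi_U,-\varphi_V)\in\A(\W_F),
\]
where $\A(\W_F)$ is the space of \emph{real-analytic} Abelian relations.

A comparison of densities immediately gives the functional equation, so the difficulty lies in the analyticity of its continuous solutions.
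For this, \cite{Gyotoku} cites Pirio \cite{PirioThesis,Pirio}.
The proof in \cite[\S2.2.1 of the arXiv version]{Pirio} raises the regularity from continuous to $C^\infty$ by integration, recasts the equation as an overdetermined elliptic system by a method of Joly and Rauch, and invokes the analyticity theorem for such systems.
As noted there, Abel's elimination method can replace ellipticity at generic points, the exceptional points being the obstacle.
Two other routes are available from standard theory.
One can prove smoothness and then prolong the equation to a closed differential system, in the spirit of \cite{Henaut}, or one can use the pullback theorem for analytic wave front sets \cite[\S8.5]{Hormander}.

The present paper passes from continuity to analyticity in one step, with no smoothing stage, differential equation or regularity theorem.
In suitable coordinates the equation reads $\Phi_1(x)=-\sum_{j\ge2}\Phi_j(h_j(x,y))$.
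Integrate it along the arc $x=z(r^2-y^2)$, $|y|\le r$, and use $h_j$ as the variable of integration in the $j$th term.
The endpoints of the arc do not move with $z$, so on the right $z$ occurs only in an analytic Jacobian.
A second integration, over $r$, turns the left side into a primitive of $\Phi_1$.
This is Lemma~\ref{lem:analytic}, the only lemma that the main theorem needs.

The ingredients have classical origins.
Integrating a functional equation and changing variables is the usual way to gain one derivative \cite{Aczel,Jarai}.
That integrals of solutions over suitable families of curves with common endpoints depend regularly on the parameter is an idea of John in the theory of partial differential equations \cite[Chapter~VIII]{John}.
The second integration is Abel's inversion of his integral equation, written as an integral over a disc.
The contribution here is to combine them into a direct proof for Abelian relations, which to the author's knowledge has not been done before.

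Section~\ref{sec:framework} contains the complete proof, followed by the rank bound and its consequence.
Section~\ref{sec:applications} is supplementary: it removes the continuity assumption and works out one example.

\section{The characterization theorem}\label{sec:framework}

\subsection{Planar webs and analyticity of Abelian relations}

The terminology follows \cite{Gyotoku}.

\begin{definition}
Real-analytic functions $h_1,\dots,h_d$ on a connected open set $\Omega\subset\R^2$ form a \emph{nonsingular planar $d$-web} $\W$ if at each point their differentials are nonzero and pairwise linearly independent.
Functions $\Phi_i\colon h_i(\Omega)\to\R$ form an \emph{Abelian relation} if, for some constant $C$,
\begin{equation}\label{eq:afe}
\Phi_1\circ h_1+\dots+\Phi_d\circ h_d=C\quad\text{on }\Omega.
\end{equation}
The relations with all $\Phi_i$ real-analytic, each $\Phi_i$ being taken modulo additive constants, make up the vector space $\A(\W)$.
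\end{definition}

\begin{lemma}\label{lem:analytic}
If continuous functions $\Phi_1,\dots,\Phi_d$ form an Abelian relation for a nonsingular planar web, then they are real-analytic.
\end{lemma}

\begin{proof}
Fix $P\in\Omega$.
By symmetry it suffices to treat $\Phi_1$ near $h_1(P)$.
After translations, assume that $h_i(P)=0$ for all $i$ and that $C=0$.
Choose real-analytic coordinates $(x,y)$ centered at $P$ in which $h_1=x$.
Near the origin,
\begin{equation}\label{eq:local}
\Phi_1(x)=-\sum_{j=2}^d\Phi_j\bigl(h_j(x,y)\bigr),
\end{equation}
and nonsingularity gives $\partial_yh_j(0,0)\ne0$ for $j\ge2$.
By the analytic implicit function theorem, the equation
\[
w=h_j\bigl(z(r^2-y^2),y\bigr)
\]
is therefore equivalent, near $z=r=y=w=0$, to $y=Y_j(z,r,w)$ for a convergent power series $Y_j$.

Let $\varepsilon>0$ be small, $|z|\le\varepsilon$ and $0\le r\le\varepsilon$.
Put $x=z(r^2-y^2)$ in \eqref{eq:local}, integrate over $|y|\le r$, and substitute $y=Y_j(z,r,w)$ in the $j$th term:
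\begin{equation}\label{eq:arc}
\int_{-r}^{r}\Phi_1\bigl(z(r^2-y^2)\bigr)\dd y
=-\sum_{j=2}^d\int_{h_j(0,-r)}^{h_j(0,r)}\Phi_j(w)\,\partial_wY_j(z,r,w)\dd w.
\end{equation}
The limits of integration do not depend on $z$, because $x=0$ at $y=\pm r$.
For $\varepsilon$ small enough, all the triples $(z,r,w)$ in \eqref{eq:arc} lie in a closed cube centered at the origin on which $\Phi_j(w)$ is bounded and the series $\partial_wY_j$ converges absolutely.
Termwise integration then writes the right side of \eqref{eq:arc} as $\sum_{n\ge0}c_n(r)z^n$, with $c_n$ continuous and $\sum_n\varepsilon^n\sup_r|c_n(r)|<\infty$.

Now put $r=\sqrt{\varepsilon^2-s^2}$ in \eqref{eq:arc}, integrate over $|s|\le\varepsilon$, and multiply by $z$.
The right side remains a convergent power series in $z$.
In polar coordinates, the left side is
\begin{equation}\label{eq:disc}
\begin{split}
z\iint_{s^2+y^2\le\varepsilon^2}\Phi_1\bigl(z(\varepsilon^2-s^2-y^2)\bigr)\dd y\dd s
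&=2\pi z\int_0^\varepsilon\Phi_1\bigl(z(\varepsilon^2-\rho^2)\bigr)\rho\dd\rho\\
&=\pi\int_0^{\varepsilon^2z}\Phi_1(x)\dd x.
\end{split}
\end{equation}
Thus a primitive of the continuous function $\Phi_1$ is real-analytic near $0$, and hence so is $\Phi_1$.
\end{proof}

\subsection{Reference measures and density ratios}

Write $\mu\propto\mu'$ when the measure $\mu$ is a positive constant multiple of $\mu'$.
The index $T$ ranges over $\{X,Y,U,V\}$, and each $I_T$ is an open interval.

\begin{definition}
Given $\sigma$-finite Borel measures $\mu_T$ on $I_T$, a map $F\colon I_X\times I_Y\to I_U\times I_V$ \emph{preserves the independence} of $(\mu_T)=(\mu_X,\mu_Y,\mu_U,\mu_V)$ when
\[
F_\#(\mu_X\otimes\mu_Y)\propto\mu_U\otimes\mu_V.
\]
\end{definition}

\begin{theorem}[Gyotoku]\label{thm:main}
Let $F=(u,v)\colon I_X\times I_Y\to I_U\times I_V$ be a real-analytic diffeomorphism whose web $\W_F=(x,y,u,v)$ is nonsingular.
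Let $\mu^0_T$ and $\mu_T$ be $\sigma$-finite Borel measures on $I_T$, equivalent to Lebesgue measure, such that $\mu_T=e^{\varphi_T}\mu^0_T$ with $\varphi_T\colon I_T\to\R$ continuous.
If $F$ preserves the independence of $(\mu^0_T)$, then the following are equivalent:
\begin{enumerate}
\item[(i)] $F$ preserves the independence of $(\mu_T)$;
\item[(ii)] $(\varphi_X,\varphi_Y,-\varphi_U,-\varphi_V)\in\A(\W_F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\nu=\mu^0_U\otimes\mu^0_V$, so that $F_\#(\mu^0_X\otimes\mu^0_Y)=c\nu$ for some $c>0$.
With respect to the $\sigma$-finite measure $\nu$, the densities of $F_\#(\mu_X\otimes\mu_Y)$ and $\mu_U\otimes\mu_V$ at the point $(u,v)=F(x,y)$ are
\[
c\,e^{\varphi_X(x)+\varphi_Y(y)}\qquad\text{and}\qquad e^{\varphi_U(u)+\varphi_V(v)}.
\]
The measure $\nu$ is equivalent to Lebesgue measure, and $F$ is a diffeomorphism.
Hence (i) holds if and only if, for some constant $C$,
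\begin{equation}\label{eq:density}
\varphi_X(x)+\varphi_Y(y)-\varphi_U\bigl(u(x,y)\bigr)-\varphi_V\bigl(v(x,y)\bigr)=C
\end{equation}
for Lebesgue almost every $(x,y)$.
By continuity this is the same as \eqref{eq:density} holding everywhere, and by Lemma~\ref{lem:analytic} that is the same as (ii).
\end{proof}

To apply the theorem one combines it with Bol's bound \cite{Bol}, as in \cite[Corollary~7]{Gyotoku}.
The standard proof of the bound (see \cite{PP}) is included for completeness.

\begin{corollary}\label{cor:rank}
In the setting of Theorem~\ref{thm:main}, $\dim\A(\W_F)\le3$.
If $(\Phi^X_i,\Phi^Y_i,-\Phi^U_i,-\Phi^V_i)$, $i=1,2,3$, are linearly independent in $\A(\W_F)$, then \textup{(i)} holds exactly when there are $p,q,r\in\R$ such that
\[
\mu_T\propto\exp\bigl(p\Phi^T_1+q\Phi^T_2+r\Phi^T_3\bigr)\,\mu^0_T\quad\text{for every }T.
\]
\end{corollary}

\begin{proof}
Write $\W_F=(h_i)_{i=1}^4$, fix a point $P$, and normalize so that $h_i(P)=0$ and every component of a relation vanishes at $0$.
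For $k\ge1$, let $\A_k$ consist of the relations whose components have the form $a_it^k+O(t^{k+1})$, so that $\A_1=\A(\W_F)$.
The terms of degree $k$ in \eqref{eq:afe} give $\sum_ia_i\ell_i^k=0$, where $\ell_i=\dd h_i(P)$.
These linear forms are pairwise independent, so by the Vandermonde determinant their $k$th powers span a space of dimension $\min\{4,k+1\}$.
Thus $\dim(\A_k/\A_{k+1})\le\max\{3-k,0\}$.
Since the components are analytic on intervals, $\bigcap_k\A_k=0$.
Therefore $\dim\A(\W_F)\le2+1$.
Three independent relations then form a basis, and Theorem~\ref{thm:main} gives the second assertion.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Measurable densities}

The proof of Lemma~\ref{lem:analytic} only integrates the functional equation, so it tolerates exceptional null sets.
The one additional step is a standard Steinhaus-type argument for local boundedness.
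For earlier regularity results on measurable solutions, see \cite{Jarai,Pirio}, and see \cite{Christ} for related equations holding almost everywhere.

\begin{lemma}\label{lem:measurable}
For a nonsingular planar web, suppose that real-valued measurable functions $\Phi_i$ satisfy \eqref{eq:afe} almost everywhere.
Then each $\Phi_i$ agrees almost everywhere with a real-analytic function.
\end{lemma}

\begin{proof}
Preimages of null sets under the submersions $h_i$ are null, so the $\Phi_i$ may be changed on null sets.
Use the coordinates of \eqref{eq:local}, and choose a square $Q=[-\eta,\eta]^2$ on which $|\partial_yh_j|\ge m>0$ for all $j\ge2$.
Take $M$ so large that the sets $E_j=\{w\in h_j(Q):|\Phi_j(w)|>M\}$, $j\ge2$, have total measure less than $m\eta$.
For each $|x|\le\eta$, the set of $y\in[-\eta,\eta]$ with $h_j(x,y)\in E_j$ for some $j$ has measure less than $\eta$.
By Fubini's theorem, for almost every such $x$ equation \eqref{eq:local} holds at some $y\in[-\eta,\eta]$ outside this set, whence $|\Phi_1(x)|\le(d-1)M$.
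By symmetry, all the $\Phi_i$ may be assumed Borel and bounded near $0$.

For fixed $z\ne0$, the map $(r,y)\mapsto(z(r^2-y^2),y)$ is a diffeomorphism of $\{r>0\}$ onto its image.
Hence \eqref{eq:arc} holds for almost every $r\in(0,\varepsilon)$, which suffices for the integration in $s$.
As before, \eqref{eq:disc} shows that the indefinite integral of $\Phi_1$ is real-analytic near $0$.
Its derivative equals $\Phi_1$ almost everywhere by Lebesgue's differentiation theorem.
These local representatives are continuous, so they agree on overlaps.
\end{proof}

\begin{corollary}\label{cor:measurable}
Theorem~\ref{thm:main} and Corollary~\ref{cor:rank} remain true when the $\varphi_T$ are merely measurable, with \textup{(ii)} understood after changing the $\varphi_T$ on null sets.
\end{corollary}

\begin{proof}
The equivalence of (i) with \eqref{eq:density} holding almost everywhere did not use continuity.
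By Lemma~\ref{lem:measurable}, (i) therefore implies that the $\varphi_T$ have continuous versions.
Condition (ii) implies this trivially.
Apply Theorem~\ref{thm:main} and Corollary~\ref{cor:rank} to these versions.
\end{proof}

\subsection{A quadrirational Yang--Baxter map}

By Corollary~\ref{cor:measurable}, the hypothesis of positive continuous densities in the characterizations of \cite[\S3]{Gyotoku} can be relaxed to equivalence with Lebesgue measure.
One case serves as an illustration.
Its Abelian relations are those listed in \cite{Gyotoku}, and its conclusion is already known from the work of Letac and Weso\l{}owski \cite{LW2024}.
For distinct $\alpha,\beta>0$, define on $(0,\infty)^2$
\[
\HIIIA(x,y)=(u,v)=\Bigl(\frac{yR}{\alpha},\frac{xR}{\beta}\Bigr),
\qquad R=R(x,y)=\frac{\alpha x+\beta y}{x+y}.
\]

\begin{corollary}
Let $\mu_T$ be probability measures on $(0,\infty)$ equivalent to Lebesgue measure.
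Their independence is preserved by $\HIIIA$ exactly when, for some $p,q>0$ and $r\in\R$,
\begin{align*}
\mu_X(\dd x)&\propto x^{r-1}e^{-p\alpha x-q/x}\dd x,&
\mu_Y(\dd y)&\propto y^{-r-1}e^{-p\beta y-q/y}\dd y,\\
\mu_U(\dd u)&\propto u^{-r-1}e^{-p\alpha u-q/u}\dd u,&
\mu_V(\dd v)&\propto v^{r-1}e^{-p\beta v-q/v}\dd v.
\end{align*}
\end{corollary}

\begin{proof}
Since $R(u,v)=\alpha\beta/R(x,y)$, the map is an involution of $(0,\infty)^2$.
Its Jacobian matrix in logarithmic coordinates is
\[
\begin{pmatrix}\theta&1-\theta\\1+\theta&-\theta\end{pmatrix},
\qquad
\theta=\frac{\alpha x}{\alpha x+\beta y}-\frac{x}{x+y},
\qquad 0<|\theta|<1.
\]
No entry vanishes and the determinant is $-1$.
So the web is nonsingular, and $\mu^0_T(\dd t)=\dd t/t$ may serve as reference measures.
The identities
\[
\alpha u+\beta v=\alpha x+\beta y,\qquad
\frac1u+\frac1v=\frac1x+\frac1y,\qquad
\frac uv=\frac{\beta y}{\alpha x}
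\]
give three independent Abelian relations, the last after taking logarithms.
Corollaries~\ref{cor:rank} and~\ref{cor:measurable} yield the displayed densities with $p,q,r\in\R$.
These are integrable if $p,q>0$, and are not if $p<0$ or $q<0$.
If $p=0$ or $q=0$, finiteness of both $\mu_X$ and $\mu_Y$ would require $r>0$ and $r<0$ at once.
\end{proof}

\begin{thebibliography}{Gyo26}

\bibitem[Acz66]{Aczel}
J.~Acz\'el, \emph{Lectures on functional equations and their applications}, Academic Press, New York, 1966.

\bibitem[Ber41]{Bernstein}
S.~N. Bernstein, \emph{On a property characterizing the Gaussian law}, Trudy Leningrad. Politekhn. Inst. (1941), no.~3, 21--22.

\bibitem[Bol32]{Bol}
G.~Bol, \emph{On $n$-webs of curves in a plane}, Bull. Amer. Math. Soc. \textbf{38} (1932), 855--857.

\bibitem[Chr22]{Christ}
M.~Christ, \emph{On implicitly oscillatory quadrilinear integrals}, arXiv:2204.03780, 2022.

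\bibitem[Gyo26]{Gyotoku}
Y.~Gyotoku, \emph{The independence-preserving property and planar web geometry}, arXiv:2607.20646, 2026.

\bibitem[H\'en04]{Henaut}
A.~H\'enaut, \emph{On planar web geometry through abelian relations and connections}, Ann. of Math. (2) \textbf{159} (2004), 425--445.

\bibitem[H\"or90]{Hormander}
L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, Berlin, 1990.

\bibitem[J\'ar05]{Jarai}
A.~J\'arai, \emph{Regularity properties of functional equations in several variables}, Springer, New York, 2005.

\bibitem[Joh55]{John}
F.~John, \emph{Plane waves and spherical means applied to partial differential equations}, Interscience, New York, 1955.

\bibitem[Kac39]{Kac}
M.~Kac, \emph{On a characterization of the normal distribution}, Amer. J. Math. \textbf{61} (1939), 726--728.

\bibitem[Luk55]{Lukacs}
E.~Lukacs, \emph{A characterization of the gamma distribution}, Ann. Math. Statist. \textbf{26} (1955), 319--324.

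\bibitem[LW00]{LW2000}
G.~Letac and J.~Weso\l{}owski, \emph{An independence property for the product of GIG and gamma laws}, Ann. Probab. \textbf{28} (2000), 1371--1383.

\bibitem[LW24]{LW2024}
G.~Letac and J.~Weso\l{}owski, \emph{About an extension of the Matsumoto--Yor property}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{60} (2024).

\bibitem[MY01]{MY}
H.~Matsumoto and M.~Yor, \emph{An analogue of Pitman's $2M-X$ theorem for exponential Wiener functionals, Part II}, Nagoya Math. J. \textbf{162} (2001), 65--86.

\bibitem[Pir04]{PirioThesis}
L.~Pirio, \emph{\'Equations fonctionnelles ab\'eliennes et g\'eom\'etrie des tissus}, Ph.D. thesis, Universit\'e Paris VI, 2004.

\bibitem[Pir05]{Pirio}
L.~Pirio, \emph{Abelian functional equations, planar web geometry and polylogarithms}, Selecta Math. (N.S.) \textbf{11} (2005), 453--489; arXiv:math/0212146.

\bibitem[PP15]{PP}
J.~V. Pereira and L.~Pirio, \emph{An invitation to web geometry}, Springer, Cham, 2015; arXiv:1107.0595.

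\bibitem[SU24]{SU}
M.~Sasada and R.~Uozumi, \emph{Yang--Baxter maps and independence preserving property}, Electron. J. Probab. \textbf{29} (2024).

\end{thebibliography}

\end{document}
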